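# Nonclumpiness of parallel chip-firing in finite time and on infinite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Scully and Zhang proved that once a parallel chip-firing game on a finite graph is periodic, no vertex both fires twice in a row and waits twice in a row. We remove the periodicity hypothesis and obtain bounds of optimal order. On a graph with $n$ vertices and $m$ edges, the vertices switch between these two behaviours at most $8m$ times in the entire game. One behaviour disappears everywhere after $O(mn^2)$ steps, although periodicity may take superpolynomial time to begin. We also prove eventual nonclumpiness for every stationary initial configuration on a Cayley graph. On $\mathbb Z^d$, ergodic configurations of density strictly between $2d-1$ and $2d$ make every site eventually alternate. No proof uses a computer.

## 1. Introduction

Let $G$ be a connected, locally finite simple graph with at least two vertices. Write $d$ for its degree function, $A$ for its adjacency operator and $L=d-A$ for its Laplacian. The *parallel chip-firing game* starts from $\sigma_0:V(G)\to\mathbb Z_{\ge0}$ and evolves by
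$$\sigma_{t+1}=\sigma_t-LF_t,\qquad F_t(v)=\mathbf 1[\sigma_t(v)\ge d(v)].$$

Put $z_t=F_t+F_{t+1}-1$. A vertex $v$ *has a 11 at time $t$* if $z_t(v)=1$, and *has a 00 at time $t$* if $z_t(v)=-1$. A *switch* of $v$ is a sign change in $z_0(v),z_1(v),\dots$ after the zeros are deleted.

For finite $G$, let $n$ and $m$ be the numbers of vertices and edges, and let $|\sigma|$ be the number of chips. Let $\Lambda<n$ be the larger of the diameter and the maximum degree.

### Previous results

The strongest general results I know of are the following. Both concern finite graphs.

* **Nonclumpiness** (Jiang, Scully and Zhang [JSZ, Theorem 6.2]). In the periodic part of a game, no vertex has both a 00 and a 11. Equivalently, every game has finitely many switches. The proof includes a computer check.
* **The middle stair** (Wang and Lannan [WL], conjectured by Ji, Li and Wang [JLW]). If $2m-n<|\sigma|<2m$, the eventual period is 2. They show that the eventual firing frequency is at least $1/2$ if $|\sigma|>2m-n$, and at most $1/2$ if $|\sigma|<2m$. They then apply [JSZ].

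Both proofs work on a periodic orbit, and neither bounds when its conclusion begins to hold.

### New results

**Theorem 1.** *Consider any game on a finite graph, from any initial position.*

*(a) The total number of switches, over all vertices and all time, is at most $8m$.*

*(b) If $|\sigma|>2m-n$, each vertex has at most $1800\,m\Lambda$ occurrences of 00, and none occurs at a time $t\ge1800\,nm\Lambda$.*

*(c) If $|\sigma|<2m$, the same bounds hold for 11.*

Part (a) implies the theorem of [JSZ]. Every game satisfies the hypothesis of (b) or (c). So **after $1800\,mn^2$ steps, either no vertex ever waits twice in a row or no vertex ever fires twice in a row**. When both hypotheses hold, every vertex alternates from then on. This gives the theorem of [WL] with a polynomial convergence time.

As functions of $n$ and $m$, the bounds $O(m)$, $O(mn)$ and $O(mn^2)$ are optimal. They also cannot be obtained by bounding the time needed to reach a periodic position.

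**Theorem 2.** *There is $c>0$ such that, for all large $n$ and all $n\le m\le n^2$, each of the following occurs in some game on a graph with at most $n$ vertices and at most $m$ edges.*

*(a) There are at least $cm$ switches.*

*(b) Some vertex has at least $cmn$ occurrences of each of 00 and 11, and has both after time $cmn^2$.*

*(c) No position before time $\exp(c\sqrt{n\log n})$ is periodic.*

The method also applies to infinite graphs, where a periodic position need never be reached.

**Theorem 3.** *Let $G$ be a Cayley graph of finite degree $\Delta$. Let $\sigma_0$ be random with translation-invariant law.*

*(a) The expected number of switches of each vertex is at most $4\Delta$. In particular, almost surely every vertex has finitely many 00s or finitely many 11s.*

*(b) Suppose the law is ergodic with density $\rho=\mathbb E\,\sigma_0(v)<\infty$. If $\rho>\Delta-1$, almost surely every vertex has finitely many 00s. If $\rho<\Delta$, almost surely every vertex has finitely many 11s.*

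For example, on $\mathbb Z^2$ with $3<\rho<4$, every site eventually fires exactly every second step. This establishes, in infinite volume, the middle plateau of the staircase found numerically on tori in [BCFV]. The configurations $d-1$ and $d$ show that the strict inequalities in Theorems 1 and 3 are necessary.

### Method and credit

We encode 11s and 00s as firing and borrowing moves of a sequential game on the bipartite double cover. Our bounds for that game hold for *every* order of moves. They therefore give a more general setting for nonclumpiness, as asked for at the end of [JSZ].

Borrowing moves appear in [BN] and, as antitopplings, in [CPS]. Our set function $\psi$ is a shifted form of the one in Hakimi's orientation theorem [H]. Labelling each vertex by its next move is adapted from the "sectors" of [JSZ]. Proposition 7 is a two-sided analogue of Tardos's bound [T], and its potential was suggested by the meeting-time potential of [CTW]. The proofs below use none of these results.

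## 2. The two-sided game

In Sections 2 and 3, $H$ is a finite connected graph with vertex set $W$, with $\nu\ge2$ vertices and $\mu$ edges. Let $\lambda$ be the larger of its diameter and maximum degree. We write $x(S)=\sum_{v\in S}x(v)$ and $x^\pm=\max(\pm x,0)$. Let $e(S)$ be the number of edges inside $S$, and $d_S(v)$ the number of neighbours of $v$ in $S$.

A configuration is any $\eta\in\mathbb Z^W$. There are two legal moves:

* if $\eta(v)\ge d(v)$, then $v$ may *fire*, giving $\eta-L\mathbf 1_v$;
* if $\eta(v)\le-1$, then $v$ may *borrow*, giving $\eta+L\mathbf 1_v$.

A *play* is a sequence of legal moves. The *duality* $\eta^*=d-1-\eta$ exchanges the two kinds of move.

For $S\subseteq W$ define
$$\gamma[\eta,S](v)=\mathbf 1_S(v)\left(\tfrac12d_S(v)-\eta(v)-\tfrac12\right).$$
The sum of its entries is
$$\psi(\eta,S)=e(S)-\eta(S)-\tfrac12|S|.$$
Put $N(\eta)=\max_S\psi(\eta,S)\ge0$. The number $K=\eta(W)-\mu+\nu/2$ is constant during a play and changes sign under duality. Since $d(W\setminus S)=\mu+e(W\setminus S)-e(S)$, we have
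$$\psi(\eta^*,W\setminus S)=\psi(\eta,S)+K,\qquad N(\eta^*)=N(\eta)+K.\tag{1}$$

Suppose a move at $v$ takes $\eta$ to $\eta'$. The *pullback* of $S'\subseteq W$ is $S=S'\cup\{v\}$ if $v$ borrows, and $S=S'\setminus\{v\}$ if $v$ fires. In the dual play, $W\setminus S$ is then the pullback of $W\setminus S'$.

**Lemma 4.** *In this situation,*
$$\gamma[\eta',S']-\gamma[\eta,S]=-\delta\,\mathbf 1_v+c\sum_{w\in S,\ w\sim v}(\mathbf 1_w-\mathbf 1_v),\tag{2}$$
*where $c$ and $\delta$ are as follows.*

| move | condition | $c$ | $\delta$ |
|---|---|---|---|
| borrow | $v\in S'$ | $1$ | $d(v)-d_S(v)$ |
| borrow | $v\notin S'$ | $1/2$ | $-\eta(v)-1/2$ |
| fire | $v\notin S'$ | $-1$ | $d_S(v)$ |
| fire | $v\in S'$ | $-1/2$ | $\eta(v)-d(v)+1/2$ |

*Proof.* Only the entries at $v$ and at its neighbours $w\in S$ can change. At such a $w$, the term $-\eta(w)$ changes by $1$ for a borrowing and by $-1$ for a firing. The term $d_S(w)/2$ changes by $0,-\frac12,0,\frac12$ in the four rows. This gives $c$.

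The changes at $v$ in the four rows are
$$-d(v),\qquad -\tfrac12d_S(v)+\eta(v)+\tfrac12,\qquad 0,\qquad \tfrac12d_S(v)-\eta(v)+d(v)-\tfrac12 .$$
Each equals $-\delta-c\,d_S(v)$. ∎

Call $\delta$ the *loss* of the move. Summing (2) gives $\delta=\psi(\eta,S)-\psi(\eta',S')$, and by (1) the dual move has the same loss. Legality of the move gives three facts.

* **(L1)** We have $\delta\ge0$. Taking $S'$ to be a maximizer shows that $N$ never increases during a play.
* **(L2)** If $S\ne S'$, then $\delta>0$. If $\delta>0$, then $\delta\ge|c|\ge\frac12$.
* **(L3)** A lossless borrowing changes $\gamma$ by $-L\mathbf 1_v$. A lossless firing leaves $\gamma$ unchanged.

A *reversal* is a pair of consecutive moves of one vertex that are of different kinds.

**Proposition 5.** *A play from $\eta_0$ has at most $2N(\eta_0)$ reversals.*

*Proof.* It suffices to treat a finite play $\eta_0,\dots,\eta_T$. Start with $S_T=\varnothing$ and pull back. Then $S_t$ is the set of vertices whose next move exists and is a borrowing. The first move of each reversal changes this set, so it has loss at least $\frac12$. The total loss is $\psi(\eta_0,S_0)\le N(\eta_0)$. ∎

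In this proof every vertex of $S_0$ eventually leaves the set. Hence also
$$\psi(\eta_0,S_0)\ge\tfrac12|S_0|.\tag{3}$$

The next lemma is a standard least-action argument.

**Lemma 6.** *Suppose $\eta_0(W)>\mu-\nu$. In any finite play from $\eta_0$, each vertex borrows at most $\lambda\,\eta_0^+(W)$ more times than it fires.*

*Proof.* First consider plays that use only borrowing. Some vertex never moves: otherwise (3), with $S_0=W$, would give $\eta_0(W)\le\mu-\nu$. The configurations are bounded above by $\max(\eta_0,d-1)$. Their sum is fixed, so they are also bounded below. Thus if a vertex borrowed infinitely often, so would its neighbours, and hence all vertices. Such plays therefore terminate, which gives $\beta\in\mathbb Z^W$ with
$$\min\beta=0,\qquad \eta_0+L\beta\ge0.$$

Let $x\sim y$ with $\beta(x)<\beta(y)$. Summing the last inequality over $\{v:\beta(v)\le\beta(x)\}$ gives $\beta(y)-\beta(x)\le\eta_0^+(W)$. Hence $\max\beta\le\lambda\,\eta_0^+(W)$.

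In an arbitrary play, let $b_t$ count borrowings minus firings, so that $\eta_t=\eta_0+Lb_t$. If $b_t\le\beta$ and $b_t(v)=\beta(v)$, then $\eta_t(v)\ge(\eta_0+L\beta)(v)\ge0$, so $v$ cannot borrow. By induction $b_t\le\beta$ for all $t$. ∎

## 3. Bounding the number of borrowings

**Proposition 7.** *If $K\ge0$, then in any play from $\eta_0$ each vertex borrows at most $72\lambda N(\eta_0)+8\mu$ times.*

*Proof.* Fix a finite play and a vertex $o$. We construct a bounded potential that increases substantially at each lossless borrowing of $o$.

**Step 1: a bilinear form.** For $x\in\mathbb R^W$, let $gx$ be the unique $h$ with $h(o)=0$ and $Lh=x-x(W)\mathbf 1_o$. Put
$$B(x,y)=\langle x,gy\rangle=\langle Lgx,gy\rangle,\qquad \|x\|=B(x,x)^{1/2}.$$
This form is symmetric and positive semidefinite. The vector $gL\mathbf 1_v$ equals $\mathbf 1_v$ for $v\ne o$, and $\mathbf 1_o-\mathbf 1_W$ for $v=o$. Therefore
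$$B(x,-L\mathbf 1_v)=x(W)\,\mathbf 1[v=o]\qquad\text{whenever }x(v)=0.\tag{4}$$

**Step 2: two norm estimates.** Let $\mathcal E(h)=\langle h,Lh\rangle$. By Cauchy–Schwarz, both $\max h-\min h$ and $\sum_{w\sim v}|h(w)-h(v)|$ are at most $\sqrt{\lambda\mathcal E(h)}$. Likewise, the sum of $|h(v)-h(w)|$ over all edges is at most $\sqrt{\mu\mathcal E(h)}$. To prove $\|x\|\le C$, it suffices to show $\langle x,h\rangle\le C\sqrt{\mathcal E(h)}$ whenever $h(o)=0$, since we may take $h=gx$.

For a move with loss $\delta>0$, (2) and (L2) now give
$$\big\|\gamma[\eta',S']-\gamma[\eta,S]\big\|\le2\delta\sqrt\lambda.\tag{5}$$

Next let $\gamma=\gamma[\eta,S]$, and suppose $\gamma(W)\ge0$. For $X\subseteq W$, let $\partial X$ be its edge boundary. The sum $\gamma(X)$ equals $\psi(\eta,X\cap S)$ plus half the number of edges between $X\cap S$ and $S\setminus X$. So $\gamma(X)\le N(\eta)+\frac12|\partial X|$. If $h(o)=0$, then $\min h\le0$, and
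$$\begin{aligned}
\langle\gamma,h\rangle&=\gamma(W)\min h+\int_{\min h}^{\max h}\gamma(\{h>s\})\,ds\\
&\le N(\eta)(\max h-\min h)+\tfrac12\sum_{vw\in E(H)}|h(v)-h(w)|.
\end{aligned}$$
Thus
$$\|\gamma\|\le N(\eta)\sqrt\lambda+\tfrac12\sqrt\mu.\tag{6}$$

**Step 3: one scale.** Fix $Q\in\{1,2,4,\dots\}$. By (L1), the times with $Q/2\le N(\eta_t)<Q$ form an interval $[a,b]$. Suppose it is nonempty. Choose $S_b$ maximizing $\psi(\eta_b,\cdot)$, and pull it back to obtain $S_t$ for $a\le t\le b$. Put
$$\gamma_t=\gamma[\eta_t,S_t],\qquad \alpha_t=\gamma[\eta_t^*,W\setminus S_t].$$
Then $Q/2\le\gamma_t(W)<Q$, so the total loss between times $a$ and $b$ is at most $Q/2$. Set
$$M=Q+K,\qquad \Gamma=Q\sqrt\lambda+\tfrac12\sqrt\mu,\qquad \Theta=M\Gamma/Q\ge\Gamma.$$
By (1), (6) and $K\ge0$,
$$\alpha_t(W)\ge M/2,\qquad \|\gamma_t\|\le\Gamma,\qquad \|\alpha_t\|\le\Theta.$$

The potential is $\Psi_t=B(\alpha_t,\gamma_t)$. It satisfies $|\Psi_t|\le\Gamma\Theta$ and changes as follows.

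* In a lossless borrowing at $v$ we have $v\in S_t$, so $\alpha_t(v)=0$. By (L3), $\alpha$ is unchanged and $\gamma$ changes by $-L\mathbf 1_v$. By (4), $\Psi$ increases by $\alpha_t(W)\ge M/2$ if $v=o$, and is unchanged otherwise.
* Dually, a lossless firing changes $\Psi$ by $\gamma_t(W)\mathbf 1[v=o]\ge0$.
* For a move of loss $\delta>0$, write the change as $B(\alpha_{t+1}-\alpha_t,\gamma_{t+1})+B(\alpha_t,\gamma_{t+1}-\gamma_t)$. By (5) and its dual, this is at most $4\delta\sqrt\lambda\,\Theta$ in absolute value. These bounds sum to at most $2Q\sqrt\lambda\,\Theta\le2\Gamma\Theta$.

If $o$ makes $j$ lossless borrowings between times $a$ and $b$, it follows that $jM/2\le4\Gamma\Theta$. Hence
$$j\le8\Gamma^2/Q\le16\lambda Q+4\mu/Q.$$
At most $Q$ moves have positive loss, and at most one further move starts at time $b$. So $o$ makes at most $18\lambda Q+4\mu/Q$ borrowings that start at times in $[a,b]$.

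**Step 4: summing.** If $o$ can borrow at time $t$, then $N(\eta_t)\ge\psi(\eta_t,\{o\})\ge\frac12$. So every borrowing is counted at some scale $Q\le2N(\eta_0)$. Over these scales $\sum Q\le4N(\eta_0)$ and $\sum1/Q\le2$, which gives the result. ∎

## 4. Proof of Theorem 1

### The encoding

This subsection applies to infinite $G$ as well. The double cover $\widetilde G$ has vertices $(v,i)$ with $i\in\mathbb Z/2$, and $(v,i)\sim(w,i+1)$ whenever $v\sim w$.

Put $r_t=\sigma_t-dF_t\ge0$. Applying $r_{t+1}=r_t+AF_t-dF_{t+1}$ twice gives
$$r_t+Az_t=r_{t+2}+dz_{t+1}.\tag{7}$$
Define configurations on $\widetilde G$ by
$$\begin{aligned}
\eta_t(v,t)&=r_t(v),\\
\eta_t(v,t+1)&=r_{t+1}(v)+d(v)z_t(v)=\sigma_t(v)+(AF_t)(v)-d(v).
\end{aligned}\tag{8}$$

In *round* $t$, let $(v,t+1)$ fire if $z_t(v)=1$ and borrow if $z_t(v)=-1$. The firing is legal because $r_{t+1}\ge0$. The borrowing is legal because $F_{t+1}(v)=0$ forces $r_{t+1}(v)<d(v)$. The moving vertices are pairwise nonadjacent, so they may move in any order. By (7), the round takes $\eta_t$ to $\eta_{t+1}$.

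Suppose $z_s(v)$ and $z_t(v)$, with $s<t$, are consecutive nonzero terms. Then $F_{s+1}(v),\dots,F_t(v)$ alternate, so
$$z_s(v)=z_t(v)\iff t-s\text{ is odd}.\tag{9}$$
In particular, each switch of $v$ is a reversal of one of its two lifts.

### Counting

Now let $G$ be finite. Then $\widetilde G$ has $2m$ edges, and by (8) the entries of $\eta_0^-$ sum to at most $2m$. Summing over the components $H$ of $\widetilde G$ gives
$$\sum_HN(\eta_0|_H)\le4m.$$
Proposition 5 now proves (a).

Fix a component $H$. If $G$ is bipartite, then $H\cong G$. Otherwise, for each vertex $u$ of $G$ there is an edge $xy$ with $\operatorname{dist}(u,x)=\operatorname{dist}(u,y)$. Walking from $u$ to any $v$ through $y$, or through $x$ and then $y$, gives walks of both parities of length at most $2\Lambda+1$. In both cases $\lambda\le3\Lambda$, and $(\nu,\mu)=(jn,jm)$ with $j\in\{1,2\}$.

When (8) is summed over $H$, the terms involving $F_0$ cancel edge by edge. So $\eta_0(W)=j(|\sigma|-m)$, and
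$$|\sigma|>2m-n\iff\eta_0(W)>\mu-\nu,\qquad |\sigma|<2m\iff\eta_0^*(W)>\mu-\nu.$$

If $K\ge0$, Proposition 7 bounds the borrowings of each vertex of $H$ by
$$72\cdot3\Lambda\cdot4m+16m\le880\,m\Lambda.$$
If $K\le0$, then $N(\eta_0^*)\le4m$ by (1), so the same bound holds for firings.

For (b), it remains to bound borrowings when $K<0$. In that case $\eta_0^+(W)=\eta_0(W)+\eta_0^-(W)\le4m$. By Lemma 6, borrowings exceed firings by at most $12m\Lambda$.

For (c), it remains to bound firings when $K>0$. Since $(\eta_0^*)^+\le d+\eta_0^-$, we have $(\eta_0^*)^+(W)\le6m$. By the dual of Lemma 6, firings exceed borrowings by at most $18m\Lambda$.

Adding over the two lifts of a vertex gives the bound $1800\,m\Lambda$ in both parts.

### The time bound

We use an observation that goes back to Bitar and Goles [BG]. Let $t\ge1$. By (7),
$$r_{t+1}+dz_t=r_{t-1}+Az_{t-1}.$$
If $z_t(v)=-1$, the left side is negative at $v$, so a neighbour of $v$ has a 00 at time $t-1$. If $z_t(v)=1$, the left side is at least $d(v)$. Then either a neighbour has a 11 at time $t-1$, or $r_{t-1}(v)\ge d(v)$ and $v$ itself has one.

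So a 00 at time $t$ forces a 00 somewhere at every earlier time, and likewise for 11. Under the hypothesis of (b) or (c) respectively, this gives $t+1\le1800\,nm\Lambda$. ∎

## 5. Proof of Theorem 2

Write $u_t=\sum_{s<t}F_s$, so that $\sigma_t=\sigma_0-Lu_t$. All our initial positions satisfy $\sigma_0\le2d-1$, and the dynamics preserves this inequality.

### Engines

The following gadget combines Dall'Asta's travelling waves on cycles [D] with the idea of a motor from [JSZ].

Let $(a_t)_{t\in\mathbb Z}$ be a binary sequence with period $\ell\ge3$. Assume it has no 00, in which case put $\kappa=2$, or no 11, in which case put $\kappa=1$. Let $U_t=a_0+\dots+a_{t-1}$.

An *$(a,k)$-engine* attached to an outside vertex $x$ consists of a cycle $c_0,\dots,c_{\ell-1}$ and two sets $X,Y$ of size $2k$. Join $c_0$ to all of $X$, all of $X$ to all of $Y$, and all of $Y$ to $x$. Assign *delays* modulo $\ell$: delay $i-2$ to $c_i$, delay $-1$ to $X$, and delay $0$ to $Y$. The engine *runs at time $t$* if each of its vertices of delay $j$ has $F_t=a_{t-j}$.

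The initial chips are given by the case $t=0$ of
$$\sigma_t(v)=\begin{cases}
d(v)a_{t-j}+(d(v)-1)(\kappa-a_{t-j-1}-a_{t-j}),&v\notin Y\text{ of delay }j,\\
(2k+1)a_t+\big(k+u_t(x)-U_t+a_0-a_t\big),&v\in Y.
\end{cases}\tag{10}$$

**Lemma 8.** *If the engine runs at all times before $t$ and $|u_t(x)-U_t|<k$, then it runs at time $t$.*

*Proof.* A vertex outside $Y$ of delay $j$ has one neighbour of delay $j-1$, and all its other neighbours have delay $j+1$. If the engine runs at time $s$, this vertex receives $a_{s-j+1}+(d(v)-1)a_{s-j-1}$ chips. A vertex of $Y$ receives $2ka_{s+1}+F_s(x)$ chips. Substitution shows that (10) passes from $s$ to $s+1$, so it holds at $t$. In both lines of (10), the second summand lies in $[0,d(v)-1]$. Hence the firings at time $t$ are as prescribed. ∎

### (a) Many switches

Let $k$ be a positive multiple of 64. Let $a$ repeat the word $1^{32}(01)^{16}$, and let $a'$ repeat $(01)^{16}0^{32}$. Denote their partial sums by $U_t$ and $U'_t$. Attach an $(a,k)$-engine to $x$ and an $(a',k)$-engine to $x'$. Add $2k$ *middle* vertices, each adjacent to $x$ and $x'$. Vertices outside the engines start empty.

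Since $|u_t(x)-U_t|\le t$, and likewise at $x'$, both engines run at all times $t<k$. Let $h_t$ be the common value of $u_t$ on the middle vertices. For $t\le k$, the bounds $0\le\sigma_t<2d$ show that each of
$$U_t+h_t-2u_t(x),\qquad U'_t+h_t-2u_t(x'),\qquad u_t(x)+u_t(x')-2h_t$$
lies in $[0,4)$. Adding the first two and twice the third gives
$$0\le U_t+U'_t-2h_t<16.$$

Over successive blocks of 32 steps, $U+U'$ grows alternately by 48 and 16. So each middle vertex fires alternately more than 16 and fewer than 16 times per block. Its blocks therefore alternately contain a 11 and a 00.

This gives at least $2k(k/32-1)$ switches, using $O(k)$ vertices and $O(k^2)$ edges. Take $k$ close to a small constant times $\sqrt m$.

### (b) Late clumpiness

Let $k\ge50$, and let $\ell$ be odd with $3\le\ell\le k^2/8$. Let $a$ repeat $1(10)^{(\ell-1)/2}$, and put $a'=1-a$. Then $|U_t-U'_t|\le t/\ell+2$. Take an initially empty path $p_0,\dots,p_\ell$. Attach an $(a,5k)$-engine to $p_0$ and an $(a',k)$-engine to $p_\ell$.

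*The first engine runs forever.* Suppose it runs before time $t$. Its net delivery of chips to the rest of the graph is
$$J_{-1}=10k\,(U_t-u_t(p_0)).$$
The rest spans $2\ell+4k+4k^2\le5k^2$ edges, so its degrees sum to at most $10k^2+10k$. It therefore always holds between $0$ and $20k^2+20k$ chips. Thus $|U_t-u_t(p_0)|\le2k+2<5k$, and Lemma 8 applies.

Since $Lu_t$ is bounded, so are all differences $u_t(v)-u_t(w)$. Every vertex therefore fires with frequency $(\ell+1)/(2\ell)>1/2$, and has infinitely many 11s.

*The second engine runs through time $k^2\ell^2$.* Suppose it runs before a time $t\le k^2\ell^2$. Put
$$J_i=u_t(p_i)-u_t(p_{i+1})\quad(0\le i<\ell),\qquad J_\ell=2k\,(u_t(p_\ell)-U'_t).$$
Then $J_{i-1}-J_i=\sigma_t(p_i)$ for $0\le i\le\ell$. So any two of $J_{-1},\dots,J_\ell$ differ by at most $\sum_i2d(p_i)=24k+4\ell$. Also
$$U_t-U'_t=\frac{J_{-1}}{10k}+\sum_{i=0}^{\ell-1}J_i+\frac{J_\ell}{2k}.$$
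The weights sum to at least $\ell$, so the corresponding weighted mean of the $J_i$ has absolute value at most $k^2+1$. Hence
$$|J_\ell|\le k^2+1+24k+4\ell<2k^2,$$
and Lemma 8 applies again.

A delay-0 vertex of the second engine thus has a 00 at each of the times $0,\ell,\dots,k^2\ell^2-\ell$, as well as infinitely many 11s. The graph has $O(k+\ell)$ vertices and $O(k^2)$ edges. Take $k\approx\varepsilon\sqrt m$ and $\ell\approx\varepsilon^2n/10$, for a small constant $\varepsilon$.

### (c) A long transient

We use cycles of different prime-multiple lengths, in the spirit of the long periods constructed in [KNTG]. Let $\Pi$ be the product of the primes $p\le y$. For each such prime, attach an $(a^{(p)},2)$-engine to one common vertex $x$. In each block $[4j,4j+3]$, the sequence $a^{(p)}$ has a single 1. It is at $4j+2$ if $p\mid j+1$, and at $4j+3$ otherwise.

Let $s$ be the number of engine neighbours of $x$. Add a path $x,w_1,w_2$ and a set $Z$ of $s$ common neighbours of $w_2$ and $x$. We list the chips on $x$, $w_1$, $w_2$ and each vertex of $Z$, starting from $(3s+1,1,s,0)$.

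Let $q$ be the number of engine neighbours of $x$ that fire at time $4j+2$. While the engines run, the block starting at time $4j$ follows one of these two rows:
$$(3s+1,1,s,0)\to(s,2,s,1)\to(s+1,0,s+1,1)\to(s+1+q,1,0,2),$$
$$(s,2,s,1)\to(s+1,0,s+1,1)\to(s+1,1,0,2)\to(2s+1+q,1,s,0).$$
The first row is followed by the first if $q<s$, and by the second if $q=s$. The second row is always followed by the second. Throughout, $u_t(x)-U_t\in\{0,1\}$ for each engine. By Lemma 8 and induction, all engines run forever.

The equality $q=s$ first holds at $j=\Pi-1$. So the position at time $4(\Pi-1)$ never recurs at a later multiple of 4, and is not periodic. By Chebyshev's estimates, $\log\Pi=\Omega(y)$, and the graph has $O(y^2/\log y)$ vertices and edges. Take $y=\varepsilon\sqrt{n\log n}$. ∎

## 6. Proof of Theorem 3

Use the encoding of Section 4. Let $o$ be the identity of the group. For a random function $f$ on $\widetilde G$, write
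$$\overline{\mathbb E}f=\mathbb E\,[f(o,0)+f(o,1)].$$

For $t\le T$, let $S_t^T$ be the set of vertices whose first move in rounds $t,\dots,T-1$ exists and is a borrowing. These are the pullbacks of $S_T^T=\varnothing$. Put $\gamma_t^T=\gamma[\eta_t,S_t^T]$, and let $D_t^T(x)\ge0$ be the total loss of the moves of $x$ in those rounds.

Identity (2) is local, and the vertices moving in one round are pairwise nonadjacent. So the change of $\gamma$ in a round is the sum of the expressions (2) over the moving vertices. The terms $c(\mathbf 1_w-\mathbf 1_v)$ are bounded transfers along edges. By translation invariance, the expected transfer into the two lifts of $o$ equals the expected transfer out of them. Since $\gamma_T^T=0$, we obtain
$$\overline{\mathbb E}D_t^T=\overline{\mathbb E}\gamma_t^T\le2\Delta.\tag{11}$$
The inequality follows from (8): $\eta_t\ge0$ on one lift of $o$, and $\eta_t\ge-\Delta$ on the other. No moment assumption is needed, because $\gamma_t^T$ is bounded above, $D_t^T$ is nonnegative, and their difference is bounded.

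**(a)** Each switch of $o$ completed before round $T$ contributes at least $\frac12$ to $D_0^T(o,0)+D_0^T(o,1)$. Apply (11) and let $T\to\infty$.

**(b)** Translation invariance gives $\mathbb E(LF_t)(o)=0$. So $\mathbb E\sigma_t(o)=\rho$ for all $t$, and (8) gives
$$\overline{\mathbb E}\eta_t=2\rho-\Delta,\qquad -\Delta\le\eta_t(v,i)\le\sigma_t(v)\le\max(\sigma_0(v),2\Delta-1).\tag{12}$$

Suppose that with positive probability some vertex has infinitely many 00s. By ergodicity this has probability one. We show that $\rho\le\Delta-1$.

Suppose $x\in\widetilde G$ borrows infinitely often and a neighbour $y$ borrows only finitely often. Then $y\notin S_t^T$ for all large $t$ and all $T\ge t$. By the first two rows of the table in Lemma 4, each late borrowing of $x$ has loss at least $\frac12$. Thus $D_0^T(x)\to\infty$ as $T\to\infty$. By (11) and Fatou's lemma, this event has probability zero.

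Since $G$ is connected, almost surely every vertex has infinitely many 00s. By (a), every vertex has only finitely many 11s. By (9), its late 00s alternate between its two lifts. So every vertex $x$ of $\widetilde G$ borrows infinitely often and fires finitely often, which gives
$$\lim_{t\to\infty}\lim_{T\to\infty}\mathbf 1[x\in S_t^T]=1.\tag{13}$$

Every vertex of $S_t^T$ leaves the set by time $T$, so $D_t^T\ge\frac12\mathbf 1_{S_t^T}$. By (11),
$$\overline{\mathbb E}\left[\mathbf 1_{S_t^T}\left(\tfrac12d_{S_t^T}-\eta_t-1\right)\right]\ge0.$$
By (13), the difference between this integrand and $\Delta/2-\eta_t-1$ vanishes in the iterated limit. By (12), it is dominated by an integrable variable. Hence
$$\Delta-2-\overline{\mathbb E}\eta_0\ge0,$$
which says that $\rho\le\Delta-1$.

For 11s, apply the same argument to the dual play. The bound $2\Delta$ in (11) is replaced by a finite constant independent of $t$ and $T$, by (12). We have $\overline{\mathbb E}\eta_t^*=3\Delta-2-2\rho$. So if some vertex has infinitely many 11s with positive probability, then $\Delta-2-\overline{\mathbb E}\eta_0^*\ge0$, that is, $\rho\ge\Delta$. ∎
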